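\documentclass[a4paper]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{framed}
\usepackage{tikz}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Eq}{Eq}

\title{Cliques in Intersection Graphs of Rays\\ Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the problem of finding a largest pairwise intersecting subfamily
  among $n$ rays or line segments in the plane. We show that:
  \begin{itemize}
  \item the problem is NP-hard to approximate within some constant factor,
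    already for rays,
  \item it cannot be solved in time $2^{o(n/\log n)}$ for rays unless the
    Exponential Time Hypothesis fails, and
  \item the independent set problem is NP-hard to approximate within some
    constant factor on ordered graphs whose edges are covered by a constant
    number of increasing maps.
  \end{itemize}
  The first result settles in the negative, unless P${}={}$NP, the question
  of whether the clique problem on segment graphs has a polynomial-time
  approximation scheme. The NP-hardness proof of Cabello, Cardinal, and
  Langerman starts from planar graphs and leaves this question open.
  The rays in our construction resemble the probes of Cardinal, Felsner, Miltzow,
  Tompkins, and Vogtenhuber. The lower bounds hold even if the rays are part
  of the input and have coordinates of logarithmic bit length.
\end{abstract}
\sloppy

\section{Introduction}

A family of sets defines a graph, its \emph{intersection graph}, in which two
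sets are adjacent if they have a point in common. When the sets are simple
shapes in the plane, optimization problems often become easier than on
arbitrary graphs. The clique problem is a good example. It can be solved in
polynomial time for intervals and for axis-parallel rectangles, and for disks
it has an approximation scheme and a subexponential algorithm~\cite{B+21}.
We show that line segments behave differently, and that the difference is
already visible for halflines.

The following classes of graphs play a role in this paper.

\paragraph*{Segment Graphs and Ray Graphs}
\emph{Segment graphs} and \emph{ray graphs} are the intersection graphs of
finite families of line segments and of halflines in the plane, respectively.
Cutting all rays at the same large length shows that ray graphs are
intersection graphs of \emph{unit segments}. Cutting them at a large circle
shows that they are \emph{outer segment graphs}, that is, intersection graphs
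of segments in a disk that have one endpoint on its boundary~\cite{CFMTV18}.

\paragraph*{Monotone Graphs}
A partial map $\psi$ on a linearly ordered set is \emph{increasing} if $u<v$
implies $\psi(u)<\psi(v)$ whenever both values are defined.
\emph{Decreasing} maps are defined with the second inequality reversed.
A graph with linearly ordered vertices is \emph{$D$-monotone} if there are
increasing partial maps $\psi_1,\dots,\psi_D$ such that its edges are the
pairs $\{v,\psi_k(v)\}$. Such a graph is always given together with its order
and its maps.

\paragraph*{Approximation and Exact Algorithms}
We are concerned with the following problem.

\begin{framed}
  \noindent\textbf{Ray Clique}

  \vspace{0.2cm}

  \noindent\textbf{Input:} A family of $n$ rays with rational coordinates.\\
  \textbf{Task:} Find the largest size of a pairwise intersecting subfamily.
\end{framed}

Cabello, Cardinal, and Langerman~\cite{CCL13} proved that this problem is
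NP-hard. They showed that every \emph{planar} graph has an even subdivision
whose complement is a ray graph. The independent set problem on planar graphs
has an approximation scheme~\cite{B94} and can be solved in time
$2^{O(\sqrt n)}$~\cite{LT80}. Their reduction therefore leaves two questions
unanswered, and to our knowledge both have remained open even for arbitrary
segments (see~\cite{BR19} for the second).
\begin{itemize}
\item Does the clique problem on segment graphs have a polynomial-time
  approximation scheme?
\item Does it have a subexponential algorithm, say with running time
  $2^{O(n^{1-\delta})}$ for some $\delta>0$?
\end{itemize}
Under the usual complexity assumptions, there is neither such a scheme nor an
algorithm with such a running time.

\begin{theorem}\label{thm:apx}
  There is a constant $\gamma>0$ such that it is NP-hard to approximate
  \textbf{Ray Clique} within a factor of $1-\gamma$.
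\end{theorem}

\begin{theorem}\label{thm:eth}
  \textbf{Ray Clique} cannot be solved in time $2^{o(n/\log n)}$ unless the
  Exponential Time Hypothesis fails.
\end{theorem}

Both theorems hold for coordinates with $O(\log n)$ bits. By the inclusions
above, they carry over to the clique problem on unit segment graphs, outer
segment graphs, and segment graphs.

Our geometric construction encodes $D$-monotone graphs at the cost of a factor
$O(D)$ in size. To obtain Theorem~\ref{thm:apx} we thus need a source of
hardness with constant $D$. We write $\alpha(G)$ for the largest size of an
independent set in $G$.

\begin{theorem}\label{thm:monotone}
  There are constants $D$ and $\delta>0$ for which the following problem is
  NP-hard. Given a $D$-monotone graph $G$ with $n$ vertices and an integer
  $k$, distinguish between $\alpha(G)\geq k$ and $\alpha(G)\leq k-\delta n$.
\end{theorem}

\paragraph*{Probes}
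Our construction resembles the reduction by which Cardinal, Felsner, Miltzow,
Tompkins, and Vogtenhuber~\cite{CFMTV18} proved that recognizing ray graphs is
complete for the existential theory of the reals. They replace each line of an
arrangement by a thin bundle of almost parallel copies. These include
\emph{probes}, each of which stops at a prescribed crossing. In this way the
intersection graph records the order of the crossings along the lines.

They use probes to read an arrangement from a graph, and we use similar ones to write
a graph into an arrangement. Our probes stop just before the \emph{last}
crossing on their line, so that each creates a single non-edge. The bundles
follow four fixed lines, the sides of a triangle and one of its medians.
This leaves enough freedom to prescribe two unrelated monotone maps, which is
what takes us beyond planar graphs.

\paragraph*{Previous Work and Motivation}
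The complexity of the clique problem on segment graphs was raised by
Kratochv\'{\i}l and Ne\v{s}et\v{r}il in 1990~\cite{KN90}. Middendorf and
Pfeiffer~\cite{MP92} proved NP-hardness for curves with one bend by
representing complements of even subdivisions. This is also the approach
of~\cite{CCL13}, the work closest to ours, and we follow it too.

Hardness of approximation is known for ellipses and triangles, by a result of
Amb\"uhl and Wagner~\cite{AW05}, and for grounded curves with one bend, by a
result of Keil, Mondal, Moradi, and Nekrich~\cite{KMMN22}. Bonnet and
Rz\k{a}\.{z}ewski~\cite{BR19} excluded subexponential algorithms for the clique
problem on string graphs under the Exponential Time Hypothesis. On the
positive side, Fox and Pach~\cite{FP11} gave $n^{\eps}$-approximations for
curves with a bounded number of crossings per pair.

Monotone graphs have been studied mainly for their expansion. Dvir and
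Wigderson~\cite{DW10} observed that they behave well under replacement
products, and Bourgain and Yehudayoff~\cite{BY13} constructed monotone
expanders of constant degree. Dujmovi\'c and Wood~\cite{DW05} showed that
subdividing each edge of a graph logarithmically often suffices to make its
queue number bounded. A version of their idea is enough for
Theorem~\ref{thm:eth}, but the logarithmic factor would destroy the gap in
Theorem~\ref{thm:apx}. For Theorem~\ref{thm:monotone} we instead follow the
composition scheme in the proof of the PCP theorem~\cite{AS98,ALMSS98} and keep
every step monotone. The use of expanders to enforce equalities goes back to
Papadimitriou and Yannakakis~\cite{PY91}.

\paragraph*{Organization of the Paper}
Section~\ref{sec:prelim} describes our probes and lists the results we cite.
In Section~\ref{sec:triangle} we prove the \emph{Triangle Lemma}, which
contains all of the geometry. In Section~\ref{sec:subdivision} we apply it to
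monotone graphs and deduce Theorem~\ref{thm:eth}. Section~\ref{sec:testers}
constructs monotone testers for Boolean circuits, from which
Theorems~\ref{thm:monotone} and~\ref{thm:apx} are derived in
Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. We first reduce the construction of rays to the
construction of lines.

\begin{lemma}[Probes]\label{lem:probe}
  Consider a finite set of distinct directed lines. Suppose that some of them
  are assigned a \emph{target}, which is a line of the set that they cross
  strictly after all their other crossings. Then one can choose a ray on each
  line so that two rays are disjoint if and only if their lines are parallel
  or one of the lines is the target of the other.
\end{lemma}

\begin{proof}
  On a line with a target, put the apex before the crossing with the target
  and after all other crossings. On any other line, put it after all
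  crossings. In both cases let the ray extend backwards from the apex. It then
  contains every crossing on its line except the one with the target.
\end{proof}

\paragraph*{Increasing Maps}
Products of ordered sets are always ordered lexicographically, and $\Z_N$ is
ordered as $\{0,\dots,N-1\}$. Restrictions, inverses, and compositions of
increasing partial maps are increasing. We also use two immediate facts.
\begin{enumerate}[(M1)]
\item If $\psi$ is an increasing partial map on $U$, and $\theta_u$ is an
  increasing partial map on $W$ for each $u\in U$, then
  $(u,w)\mapsto(\psi(u),\theta_u(w))$ is increasing on $U\times W$.
\item A rotation $x\mapsto x+r$ of $\Z_N$ is the union of two increasing
  partial maps.
\end{enumerate}

\paragraph*{Cited Results}
The following four results are needed only in Section~\ref{sec:testers}.

Bourgain and Yehudayoff~\cite{BY13} explicitly construct, for all large $n$,
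a constant number of increasing partial maps on $[n]$ such that the images of
any set $A$ with $|A|\leq n/2$ together have at least $(1+\eta)|A|$ elements,
where $\eta>0$ is a constant. Discarding fixed points, and using the complete
graph for small $n$, we get the following form.

\begin{lemma}[Monotone Expanders~\cite{BY13}]\label{lem:expander}
  There is a constant $c_0$ such that, in time polynomial in $n$, one can
  construct at most $c_0$ increasing partial maps $\psi$ on $[n]$ without
  fixed points and with the following property. If a labeling of $[n]$ by bits
  gives different labels to $u$ of the pairs $(v,\psi(v))$, then at most
  $c_0u$ labels differ from the majority label.
\end{lemma}

\begin{lemma}[Assignment Testers~\cite{BGHSV06,DR06,D07}]\label{lem:pcpp}
  There are constants $q$ and $\gamma_0>0$ and a polynomial-time algorithm
  that turns a satisfiable Boolean circuit with $k$ inputs into a list of
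  conditions, each on $q$ Boolean variables taken from the inputs and from a
  set of auxiliary variables, such that the following holds. Every accepted
  input extends to an assignment satisfying all conditions. Every extension of
  an input at Hamming distance $\Delta$ from the set of accepted inputs
  violates at least a fraction $\gamma_0\Delta/k$ of the conditions.
\end{lemma}

Two functions are \emph{$\delta$-close} if they differ on at most a fraction
$\delta$ of their domain.

\begin{lemma}[Linearity Test~\cite{BLR93,BCHKS96}]\label{lem:blr}
  If $A\colon\F_2^m\to\F_2$ violates $A(g)+A(h)=A(g+h)$ for at most a fraction
  $\delta$ of the pairs $(g,h)$, then $A$ is $\delta$-close to a linear
  function.
\end{lemma}

\begin{lemma}[Low Degree Test~\cite{ALMSS98,FS95}]\label{lem:ldt}
  There are constants $c_1\geq2$ and $\delta_0>0$ such that the following holds
  for all $m,d\geq1$, all primes $p\geq c_1d^3$, and all $\delta\leq\delta_0$.
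  Let $A\colon\F_p^m\to\F_p$. Suppose that the relative distance from
  $X\mapsto A(z+Xg)$ to the nearest polynomial of degree at most $d$, averaged
  over all $z,g\in\F_p^m$, is at most $\delta$. Then $A$ is $2\delta$-close to
  a polynomial of total degree at most $d$.
\end{lemma}

\section{Triangle Lemma}\label{sec:triangle}

Let $I$ be a set of integers in $[-n,n]$, and let $f_+$ and $f_-$ be
decreasing partial maps on $I$. The graph $H(f_+,f_-)$ is obtained from the
vertex set $I$ by adding
\begin{itemize}
\item a path with three edges from $a$ to $f_+(a)$, for each $a$ in the domain
  of $f_+$, and
\item a path with four edges from $a$ to $f_-(a)$, for each $a$ in the domain
  of $f_-$.
\end{itemize}
The inner vertices of all these paths are new and distinct.

\begin{lemma}[Triangle Lemma]\label{lem:triangle}
  The complement of $H(f_+,f_-)$ is a ray graph. A representation whose
  coordinates have $O(\log n)$ bits can be computed in time polynomial in $n$.
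\end{lemma}

The idea is shown in Figure~\ref{fig:triangle}. The lines of a bundle are
tangent to a tiny convex curve, so each is outermost at its own spot. A probe
from another bundle that is aimed at this spot crosses that line last.

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=2.7,>=stealth]
    \draw[gray!60] (-1.35,0)--(1.35,0);
    \draw[gray!60] (-1.2,-0.2)--(0.25,1.25);
    \draw[gray!60] (1.2,-0.2)--(-0.25,1.25);
    \draw[gray!60] (0,-0.2)--(0,1.3);
    \draw[->,very thick] (-0.1,0)--(-0.93,0);
    \draw[->,very thick] (0.1,0)--(0.93,0);
    \draw[->,very thick] (-0.92,0.08)--(-0.05,0.95);
    \draw[->,very thick] (0.92,0.08)--(0.05,0.95);
    \draw[->,very thick] (0,0.86)--(0,0.05);
    \node[below] at (-0.5,0) {$\ell_a$};
    \node[below] at (0.5,0) {$\ell'_a$};
    \node[above left] at (-0.5,0.5) {$s_{+,a}$};
    \node[above right] at (0.5,0.5) {$s_{-,a}$};
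    \node[right] at (0,0.38) {$c_{\pm,a}$};
  \end{tikzpicture}
  \caption{The bundles of Lemma~\ref{lem:triangle} follow the triangle with
  corners $(\pm1,0)$ and $(0,1)$ and its vertical median. Arrows point towards
  the targets. A trip around the left half applies $f_+$, and a trip around
  the right half applies $f_-$.}
  \label{fig:triangle}
\end{figure}

\begin{proof}
  Let $\eps>0$ be small. Within this proof, $O(\cdot)$ applied to a power of
  $\eps$ hides a factor polynomial in $n$. We identify the signs $+$ and $-$
  with $\sigma=1$ and $\sigma=-1$.

  We first define three kinds of lines. The \emph{base lines} are
  \begin{align*}
    \ell_a&\colon\ y=(\eps a-x)^2-x^2 &&\text{for } a\in I,\\
    \ell'_a&\colon\ y=(\eps a-x)^2-x^2+\eps^3
      &&\text{for $a$ in the domain of } f_-.
  \end{align*}
  For each sign $\sigma$ and each $a$ in the domain of $f_\sigma$ there is a
  \emph{side line} and a \emph{center line} of sign $\sigma$,
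  \begin{align*}
    s_{\sigma,a}&\colon\ \sigma x=y-1+\eps^3(\eps a^2-\sigma ay),\\
    c_{\sigma,a}&\colon\ \sigma x=\eps^2+\eps^4\lambda_{\sigma,a}(t),
    \qquad\text{where } t=(y-1-\eps^2)/\eps^3 .
  \end{align*}
  Here
  $\lambda_{\sigma,a}(t)=-\bigl(\sigma f_\sigma(a)+\tfrac14\bigr)t
  +\beta_{\sigma,a}$, with constants $\beta_{\sigma,a}$ chosen as follows.
  Fix $\sigma$ and list these functions by increasing $\sigma a$. As
  $f_\sigma$ is decreasing, their slopes strictly increase along the list.
  Give the first function the constant $0$, and choose the other constants so
  that $\lambda_{\sigma,a}$ and its successor agree at $t=\sigma a+\frac12$.
  The constants are half-integers of polynomial size.

  The three kinds of lines have the following properties.
  \begin{enumerate}[(i)]
  \item If $b\in I$ and $|x/\eps-b|<\frac12$, then $\ell_b$ is the unique
    lowest base line at $x$.
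  \item If $|y/(2\eps)-\sigma a|<\frac12$, then $s_{\sigma,a}$ is the unique
    side line of sign $\sigma$ with the smallest value of $\sigma x$ at
    height $y$.
  \item If $|t-\sigma a|<\frac12$, then $c_{\sigma,a}$ is the unique center
    line of sign $\sigma$ with the largest value of $\sigma x$ at the
    corresponding height.
  \end{enumerate}
  Properties (i) and (iii) hold by construction, and (ii) follows from
  $\eps a^2-\sigma ay=\eps\bigl(\sigma a-y/(2\eps)\bigr)^2-y^2/(4\eps)$.

  Next we locate the crossings. Up to changes of $O(\eps)$ in their
  coefficients, the base, side, and center lines are $y=0$, $\sigma x=y-1$,
  and $x=0$. Two lines with different limits thus cross within $O(\eps)$ of
  the crossing of their limits. For lines with the same limit we have the
  following.
  \begin{itemize}
  \item Base lines with indices $a\neq a'$ cross at
    $x=\eps(a+a')/2+O(\eps^2)$.
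  \item The side lines $s_{\sigma,a}$ and $s_{\sigma,a'}$ cross at
    $y=\eps\sigma(a+a')$.
  \item Along $c_{\sigma,a}$ we have $dx/dy=-\eps(f_\sigma(a)+\sigma/4)$.
    For two distinct center lines these values differ by at least $\eps/2$.
    At height $1+\eps^2$ both lines have $x=O(\eps^2)$, so they cross at
    $y=1+O(\eps)$.
  \end{itemize}
  In particular, the only parallel pairs are the pairs $\ell_a,\ell'_a$.

  We now direct the lines and assign the targets. Fix $\sigma$ and an element
  $a$ of the domain of $f_\sigma$.

  \emph{Base lines.} Let $\ell=\ell_a$ if $\sigma=1$, and $\ell=\ell'_a$ if
  $\sigma=-1$. Direct $\ell$ towards decreasing $\sigma x$. It crosses the
  side lines of sign $-\sigma$ at $\sigma x=1+O(\eps)$, the base and center
  lines at $\sigma x=O(\eps)$, and finally the side lines of sign $\sigma$ at
  $\sigma x=-1+O(\eps)$. Its crossing with $s_{\sigma,a}$ therefore has height
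  $y=2\eps\sigma a+O(\eps^2)$. By (ii), at this point $\ell$ has already
  passed all other side lines of sign $\sigma$. We let $s_{\sigma,a}$ be the
  target of $\ell$.

  \emph{Side lines.} Direct $s_{\sigma,a}$ towards increasing $\sigma x$. It
  crosses the base lines and the side lines of sign $\sigma$ at
  $\sigma x=-1+O(\eps)$. All its other crossings are near $(0,1)$. There, side
  and center lines of sign $\rho$ satisfy
  \[
    \rho x=y-1+O(\eps^3)
    \quad\text{and}\quad
    \rho x=\eps^2+O(\eps)\,(y-1-\eps^2)+O(\eps^4),
  \]
  respectively. Hence $s_{\sigma,a}$ crosses the center lines of sign
  $-\sigma$ at $\sigma x=-\eps^2+O(\eps^3)$, the side lines of sign $-\sigma$
  at $\sigma x=O(\eps^3)$, and finally the center lines of sign $\sigma$ at
  $\sigma x=\eps^2+O(\eps^3)$. Its crossing with $c_{\sigma,a}$ is given by
  the linear equation
  \[
    t=\sigma a\,(1+\eps^2+\eps^3t)-\eps a^2+\eps\lambda_{\sigma,a}(t),
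  \]
  whose solution is $t=\sigma a+O(\eps)$. By (iii), at this point
  $s_{\sigma,a}$ has already passed all other center lines of sign $\sigma$.
  We let $c_{\sigma,a}$ be the target of $s_{\sigma,a}$.

  \emph{Center lines.} Direct $c_{\sigma,a}$ downwards and let
  $b=f_\sigma(a)$. It crosses the side and center lines at $y=1+O(\eps)$, and
  finally the base lines at $y=O(\eps)$. Its crossing with $\ell_b$ therefore
  has $x=\eps(b+\sigma/4)+O(\eps^2)$. By (i), at this point it has already
  passed all other base lines. We let $\ell_b$ be the target of
  $c_{\sigma,a}$.

  The remaining lines get an arbitrary direction and no target.
  Lemma~\ref{lem:probe} now yields rays whose disjoint pairs are exactly the
  consecutive pairs in the sequences
  \[
    \ell_a,\ s_{+,a},\ c_{+,a},\ \ell_{f_+(a)}
    \qquad\text{and}\qquad
    \ell_a,\ \ell'_a,\ s_{-,a},\ c_{-,a},\ \ell_{f_-(a)} .
  \]
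  These are the paths of $H(f_+,f_-)$.

  All comparisons above are valid for $\eps=(2n)^{-\kappa}$, where $\kappa$ is
  a sufficiently large absolute integer. The coefficients of the lines then
  have $O(\log n)$ bits, and so do the crossings. We may take each apex to be
  the midpoint of two crossings, or a crossing shifted by a direction vector
  of its line.
\end{proof}

\begin{remark}
  In general our rays do not all point into one halfplane. The proof therefore
  does not apply to downward rays, which define the same graphs as grounded
  segments and a proper subclass of the ray graphs~\cite{CFMTV18}.
\end{remark}

\section{Subdivisions}\label{sec:subdivision}

Two decreasing maps can simulate any number of increasing ones, by applying
them to consecutive copies of the vertex set.

\begin{lemma}[Monotone Graphs to Rays]\label{lem:transfer}
  Given a $D$-monotone graph $G=(V,E)$ with $n$ vertices, one can compute in
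  polynomial time a family of at most $10Dn$ rays, with coordinates of
  $O(\log(Dn))$ bits, whose intersection graph has clique number
  \[
    \alpha(G)+(4D-2)n+|E| .
  \]
\end{lemma}

\begin{proof}
  Let $V=[n]$. After restricting the maps, each edge is of the form
  $\{v,\psi_k(v)\}$ for exactly one pair $(k,v)$. Write
  $\langle k,v\rangle=(k-1)n+v$ and let
  $I=\{\pm\langle k,v\rangle : k\in[D],\,v\in V\}$. Define
  \begin{align*}
    f_-(\langle k,v\rangle)&=-\langle k,v\rangle,\\
    f_-(-\langle k,v\rangle)&=\langle k+1,v\rangle &&\text{if } k<D,\\
    f_+(\langle k,v\rangle)&=-\langle k,\psi_k(v)\rangle
      &&\text{if $\psi_k(v)$ is defined.}
  \end{align*}
  Both maps are decreasing. By Lemma~\ref{lem:triangle} it suffices to
  determine the size and the independence number of $H=H(f_+,f_-)$.

  For each $v\in V$, the paths given by $f_-$ join the $2D$ elements
  $\pm\langle k,v\rangle$ into one path $P_v$ with $8D-3$ vertices. If these
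  vertices are numbered from $0$, then the elements of $I$ are at even
  positions. For each edge $uv$ of $G$, the map $f_+$ gives one
  \emph{connector}, a path with two inner vertices between even positions of
  $P_u$ and $P_v$. Thus $H$ has $(8D-3)n+2|E|\leq10Dn$ vertices.

  Let $U$ be independent in $G$. Take the $4D-1$ even positions of $P_v$ for
  $v\in U$, and the $4D-2$ odd positions for $v\notin U$. Each connector has
  an end that was not taken, and we add the inner vertex next to it. This is
  an independent set of size $|U|+(4D-2)n+|E|$.

  Conversely, let $S$ be independent in $H$. Let $U$ be the set of all $v$
  such that $S$ contains all even positions of $P_v$, and let $e(U)$ be the
  number of edges of $G$ inside $U$. For $v\notin U$, the path $P_v$ contains
  at most $4D-2$ vertices of $S$. A connector has at most one inner vertex in
  $S$, and none if its edge lies inside $U$. Hence
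  $|S|\leq|U|-e(U)+(4D-2)n+|E|$. Deleting one end of each edge inside $U$
  shows that $|U|-e(U)\leq\alpha(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
  Under the Exponential Time Hypothesis, the independence number of a graph
  $G=(V,E)$ with $n$ vertices and maximum degree three cannot be computed in
  time $2^{o(n)}$~\cite{IPZ01,JS99}. Let $V=\{0,\dots,n-1\}$, orient each edge
  as $e=(u_e,v_e)$, and let $k$ be the least odd integer with $2^k\geq n$.
  Replace each edge $e$ by a path $u_e,e_0,\dots,e_k,v_e$. The resulting graph
  $G'$ has $O(n\log n)$ vertices. Subdividing an edge twice increases the
  independence number by exactly one~\cite{P74}, so
  $\alpha(G')=\alpha(G)+|E|(k+1)/2$.

  We claim that $G'$ is $8$-monotone. Call $\{e_j:e\in E\}$ layer $j$. List
  $V$ first and then the layers $0,\dots,k$. Sort layer $0$ by $u_e$. Layer
  $j+1$ lists first the edges for which bit $j$ of $v_e$ is $0$ and then the
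  others, each group in the order of layer $j$. Here bit $0$ is the least
  significant one. This is radix sort, so layer $k$ is sorted by $v_e$.

  The pairs $(e_j,e_{j+1})$ for which bit $j$ of $v_e$ has a given value form
  a single increasing map, even when $j$ varies. For each $r\in[3]$, the map
  that sends $u\in V$ to its $r$-th neighbor in layer $0$ is increasing, and
  the same holds for layer $k$. This proves the claim.

  Lemma~\ref{lem:transfer} turns $G'$ into $N=O(n\log n)$ rays. An algorithm
  with running time $2^{o(N/\log N)}$ would thus compute $\alpha(G)$ in time
  $2^{o(n)}$.
\end{proof}

\section{Monotone Testers}\label{sec:testers}

The sorting in the last proof loses a logarithmic factor. The purpose of this
section is to move values between arbitrary positions while losing only a
constant factor in the gap. The size may grow polynomially.

A \emph{$c$-network} is a linearly ordered set of variables, each with a domain
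of at most $c$ values, together with constraints on pairs of variables. The
constraints are partitioned into at most $c$ classes. Each class consists of
one constraint on each pair $(v,\psi(v))$, for some increasing partial map
$\psi$ without fixed points. The \emph{cost} of an assignment is the number of
constraints it violates.

Let $R\subseteq\{0,1\}^K$ be nonempty. A \emph{$c$-tester} for $R$ of
\emph{multiplicity} $M\geq1$ is a $c$-network with at most $cKM$ variables.
Among them are $KM$ Boolean variables, the \emph{ports}, which we index by
$[K]\times[M]$ according to their order. A port $(i,j)$ \emph{agrees} with
$y\in\{0,1\}^K$ if it has the value $y_i$. We require two properties.
\begin{description}
\item[Completeness.] For every $y\in R$ there is an assignment of cost $0$ in
  which all ports agree with $y$.
\item[Soundness.] For every assignment of cost $u$ there is a $y\in R$ such
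  that at most $cu$ ports disagree with $y$.
\end{description}

\begin{lemma}[Tester Lemma]\label{lem:tester}
  There are a constant $c$ and a polynomial-time algorithm that, given a
  satisfiable Boolean circuit, constructs a $c$-tester for the set of its
  accepted inputs.
\end{lemma}

We prove this lemma at the end of the section. We first show that it is enough
to test equalities. A \emph{pattern} of length $K$ is a sequence
$v=(v_1,\dots,v_K)\in[K]^K$, and $\Eq(v)$ is the set of all $y\in\{0,1\}^K$
such that $v_i=v_j$ implies $y_i=y_j$. We say that patterns, or circuits, are
\emph{testable in time $\mu$} if, for some constant $c$, a $c$-tester for
$\Eq(v)$, or for the accepted inputs of a satisfiable circuit, can be
constructed in time $\mu$. Here $\mu$ is a nondecreasing function of the length
of the pattern or the size of the circuit.

\begin{lemma}[Patterns to Circuits]\label{lem:circuits}
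  If patterns are testable in time $\mu(K)$, then circuits of size $s$ are
  testable in time $\bigl(s\,\mu(s^{O(1)})\bigr)^{O(1)}$.
\end{lemma}

\begin{proof}
  Let the circuit have $k$ inputs, and let Lemma~\ref{lem:pcpp} produce $S$
  conditions. Form a list of variables. It starts with $S$ copies of the first
  input, then $S$ copies of the second, and so on. It continues with $kS$
  \emph{groups}, $k$ for each condition, where a group lists the $q$ variables
  of its condition. After renaming, this list is a pattern of length
  $K=(q+1)kS$. Take a $c$-tester for it, of multiplicity $M$.

  Append a new variable $(g,j)$ for each group $g$ and each $j\in[M]$. Its
  values are the satisfying assignments of the condition of $g$. For each
  $r\in[q]$, require its $r$-th bit to equal port $j$ of the $r$-th entry of
  $g$. For fixed $r$ these constraints follow an increasing map. The ports of
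  the new network are those of the first $kS$ entries, so that its
  multiplicity is $M'=SM$. It has at most $(c(q+1)+1)kM'$ variables.
  Completeness is inherited from the two ingredients.

  Consider an assignment of cost $u$. There are values for the inputs and
  auxiliary variables such that at most $cu$ of the old ports disagree with
  them. Let the input part be at distance $\Delta$ from a nearest accepted
  input $y$. Then at least $\gamma_0S\Delta/k$ conditions are violated, and
  each of them owns $kM$ new variables. Each of these variables is in a
  violated constraint or is linked to a disagreeing port, and distinct new
  variables are linked to distinct ports. Hence
  $\gamma_0\Delta M'\leq(c+1)u$. The number of ports that disagree with $y$ is
  thus at most $cu+\Delta M'\leq(c+(c+1)/\gamma_0)u$.
\end{proof}

\paragraph*{Translation Tests}
To test a pattern, we store all its values in one table indexed by a vector
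space. Each value will be readable in the same way from every translate of a
few positions. This is useful because translations can be imitated by
rotations of $\Z_N$, which are monotone in the sense of (M2).

A \emph{translation test} with constant $C$ for a pattern $v$ of length $K$
consists of a space $\F_p^m$ with $p$ prime, a set
$Q\subseteq\{0,1\}\times\F_p^t$ of \emph{views} $r=(r_0;r_1,\dots,r_t)$, and a
list $\T$ of \emph{queries} $\tau=(\tau_1,\dots,\tau_t)\in(\F_p^m)^t$. The list
is a concatenation of lists $\T_1,\dots,\T_K$ of the same length $T$. Repeated
queries count as distinct, and we write $i(\tau)=i$ for $\tau\in\T_i$.
We require the following.
\begin{enumerate}[(T1)]
\item For every $y\in\Eq(v)$ there is a table $A\colon\F_p^m\to\F_p$ such that
  \[
    \bigl(y_{i(\tau)};A(w+\tau_1),\dots,A(w+\tau_t)\bigr)\in Q
    \qquad\text{for all }\tau\in\T,\ w\in\F_p^m .
  \]
\item For every table $A$ and every choice of views $r(\tau)\in Q$ there is a
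  $y\in\Eq(v)$ such that
  \[
    t\cdot\bigl|\{\tau: r(\tau)_0\neq y_{i(\tau)}\}\bigr|
    \ \leq\ C\cdot
    \bigl|\{(\tau,e)\in\T\times[t]: r(\tau)_e\neq A(\tau_e)\}\bigr| .
  \]
\end{enumerate}
The pairs counted on the right are called \emph{mismatches}.

To write views in binary, let $b$ be the least power of two with $b\geq p$.
The Hadamard code gives a map $\F_p\to\{0,1\}^b$ whose codewords have pairwise
distance $b/2$. We encode a view by the codewords of $r_1,\dots,r_t$, followed
by $tb$ copies of $r_0$. Let $\widehat Q\subseteq\{0,1\}^{2tb}$ be the set of
encoded views.

\begin{lemma}[Translations to Rotations]\label{lem:rotation}
  For every $\F_p^m$ one can compute, in time $(mp)^{O(m)}$, an integer $N$
  and maps $\varphi\colon\Z_N\to\F_p^m$ and $o\colon\F_p^m\to\Z_N$ such that
  $N\leq(mp)^{O(m)}$ and at least half of all $x\in\Z_N$ satisfy
  \[
    \varphi(x+o(z))=\varphi(x)+z\qquad\text{for all }z\in\F_p^m .
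  \]
  We call these elements $x$ \emph{valid}.
\end{lemma}

\begin{proof}
  Let $P_1,\dots,P_m$ be the $m$ smallest primes that are at least $2mp$. They
  are of size $(mp)^{O(1)}$. Let $N$ be their product, and identify $x\in\Z_N$
  with its residues $x_j\in\{0,\dots,P_j-1\}$. For $z_j\in\{0,\dots,p-1\}$ put
  \[
    \varphi(x)_j=\lfloor px_j/P_j\rfloor
    \qquad\text{and}\qquad
    o(z)_j=\lfloor z_jP_j/p\rfloor .
  \]
  Then $p(x_j+o(z)_j)/P_j=px_j/P_j+z_j-\theta$ with $0\leq\theta<p/P_j$.
  Reducing $x_j+o(z)_j$ modulo $P_j$ changes this number by a multiple of $p$.
  So $x$ is valid if, for each $j$, the fractional part of $px_j/P_j$ is at
  least $p/P_j$. For a given $j$ this fails for exactly $p$ residues $x_j$,
  and $\sum_jp/P_j\leq\frac12$.
\end{proof}

\begin{lemma}[Composition]\label{lem:composition}
  For all $c$ and $C$ there is a $c'$ with the following property. From a
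  translation test with constant $C$ for a pattern $v$ and a $c$-tester of
  multiplicity $M$ for $\widehat Q$, one can construct a $c'$-tester for
  $\Eq(v)$ in time polynomial in $K$, $T$, $t$, $M$, and $(mp)^m$.
\end{lemma}

\begin{proof}
  We call the tester for $\widehat Q$ the \emph{inner tester} and put $B=bM$.
  Its first $tB$ ports are the \emph{entry ports} $(e,j)\in[t]\times[B]$, and
  the other $tB$ are the \emph{output ports}. Agreeing with a view $r$ means
  that all output ports have the value $r_0$ and that the ports $(e,\cdot)$
  spell $E(r_e)$. Here $E\colon\F_p\to\{0,1\}^B$ is the Hadamard code with
  each bit repeated $M$ times. Its codewords have pairwise distance $B/2$.

  We start with the construction. Take $N,\varphi,o$ from
  Lemma~\ref{lem:rotation}, and let $N_0\geq N/2$ be the number of valid
  elements. The variables are the triples $(\tau,\nu,x)$ in lexicographic
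  order, where $\tau\in\T$, $x\in\Z_N$, and $\nu$ is a variable of the inner
  tester, whose domain the triple inherits. For $i\in[K]$, let $O_i$ be the
  set of triples in which $\tau\in\T_i$, $\nu$ is an output port, and $x$ is
  valid. The sets $O_1,\dots,O_K$ appear in this order and have size
  $M'=TtBN_0$ each. Their elements are the new ports. The number of variables
  is at most $KT\cdot2ctB\cdot N\leq4cKM'$. There are three kinds of
  constraints.
  \begin{enumerate}
  \item For each $\tau$ and each valid $x$, put a copy of the inner tester on
    the variables $(\tau,\cdot,x)$.
  \item Apply Lemma~\ref{lem:expander} to the ordered set $\T\times[t]$.
    Whenever one of its maps sends $(\tau,e)$ to $(\tau',e')$, require the
    variables
    \[
      \bigl(\tau,(e,j),w-o(\tau_e)\bigr)
      \quad\text{and}\quad
      \bigl(\tau',(e',j),w-o(\tau'_{e'})\bigr)
    \]
    to be equal, for all $j\in[B]$ and $w\in\Z_N$.
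  \item Apply Lemma~\ref{lem:expander} to each $O_i$ and require equality
    along all its maps.
  \end{enumerate}
  By (M1), the first kind needs $c$ classes and the third needs $c_0$. The
  variables in constraints of the second kind are ordered by $(\tau,e,j,x)$.
  Such constraints apply an increasing map to $(\tau,e)$, keep $j$, and rotate
  $x$ by an amount determined by $(\tau,e)$ and the map. By (M1) and (M2) they
  need $2c_0$ classes.

  We now prove completeness. Given $y\in\Eq(v)$, take $A$ from (T1). For all
  $\tau$, $e$, and $x$, let the variables $(\tau,(e,\cdot),x)$ spell
  $E\bigl(A(\varphi(x+o(\tau_e)))\bigr)$. This satisfies the second kind of
  constraints. If $x$ is valid, the encoded values are
  $A(\varphi(x)+\tau_e)$, and together with $y_{i(\tau)}$ they form a view.
  The assignment thus extends to each copy of the inner tester at cost $0$,
  with output $y_{i(\tau)}$. This also satisfies the third kind. The remaining
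  variables are unconstrained.

  For soundness, consider an assignment of cost $u$. By the soundness of the
  inner tester, there are views $r(\tau,x)$, for $\tau\in\T$ and valid $x$,
  such that in total at most $cu$ ports of the copies disagree with their view.

  For fixed $w$ and $j$, the variables $(\tau,(e,j),w-o(\tau_e))$ carry one
  expander, and these expanders are disjoint. Let $W(w)_j$ be the majority
  value. This defines words $W(w)\in\{0,1\}^B$, and in total at most $c_0u$
  variables differ from their majority. Let $A^*(w)\in\F_p$ be an element
  whose codeword is nearest to $W(w)$. For valid $x$, define the table
  $A_x(z)=A^*(x+o(z))$.

  Suppose that $r(\tau,x)_e\neq A_x(\tau_e)$. Then $E(r(\tau,x)_e)$ has
  distance at least $B/4$ from $W(x+o(\tau_e))$. So at least $B/4$ of the
  variables $(\tau,(e,\cdot),x)$ disagree with their view or differ from their
  majority. The total number of mismatches, over all valid $x$, is therefore
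  at most $4(c+c_0)u/B$.

  For each valid $x$, apply (T2) to $A_x$ and the views $r(\cdot,x)$ to obtain
  $y^x\in\Eq(v)$. Each copy has $tB$ output ports. The number of new ports
  $(\tau,\nu,x)$ that disagree with their own word $y^x$ is thus at most
  $cu+4C(c+c_0)u$. Finally, let $y^*_i$ be the majority value on $O_i$. At most
  $c_0u$ new ports disagree with $y^*$. For each $i$ and each valid $x$ there
  are $M'/N_0$ new ports, so
  \[
    \frac{M'}{N_0}\sum_{x\text{ valid}}
      \bigl|\{i: y^x_i\neq y^*_i\}\bigr|\ \leq\ (4C+1)(c+c_0)u .
  \]
  Choose a valid $x$ with the smallest term in this sum. Then at most
  $c_0u+(4C+1)(c+c_0)u$ of all new ports disagree with the single word $y^x$.
\end{proof}

We need two translation tests. The first has views of constant size, and the
second has a table of polynomial size.

\begin{lemma}[Linear Tables]\label{lem:linear}
  Every pattern of length $K$ has a translation test with $p=2$, $m=K$, $t=5$,
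  $T=8^K$, and $C=15$, in which $Q$ does not depend on the pattern.
\end{lemma}

\begin{proof}
  Let $g_i$ be the unit vector of coordinate $v_i$. The list $\T_i$ has the
  query $(z,z+g,z+h,z+g+h,z+g_i)$ for each $z,g,h\in\F_2^K$. The views are
  defined by $r_1+r_2+r_3+r_4=0$ and $r_0=r_1+r_5$. For (T1), take a linear
  function with $A(g_i)=y_i$ for all $i$.

  For (T2), let the number of mismatches be $\delta|\T|$. Then
  $A(z)+A(z+g)+A(z+h)+A(z+g+h)$ is nonzero for at most a fraction $\delta$ of
  the triples. For some fixed $z$ it is nonzero for at most a fraction
  $\delta$ of the pairs $(g,h)$. Lemma~\ref{lem:blr}, applied to
  $g\mapsto A(z+g)+A(z)$, shows that $A$ is $\delta$-close to an affine
  function $\tilde A$. Put $y_i=\tilde A(g_i)+\tilde A(0)$. If
  $r(\tau)_0\neq y_{i(\tau)}$, then $r(\tau)$ differs from $\tilde A$ at
  $\tau_1$ or at $\tau_5$. Both points are uniformly distributed, so this
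  happens for at most a fraction $\delta+2\delta$ of the queries.
\end{proof}

\begin{lemma}[Polynomial Tables]\label{lem:polynomial}
  There is a constant $C$ such that, for every pattern of length $K$, one can
  construct in polynomial time a translation test with constant $C$ and
  $(mp)^m\leq K^{O(1)}$, together with a circuit of size $(\log K)^{O(1)}$
  that accepts $\widehat Q$.
\end{lemma}

\begin{proof}
  We may assume $K\geq4$. Let $h=\lceil\log_2K\rceil$, let $m$ be the least
  integer with $h^{m-1}\geq K$, and let $d=mh$. Let $p$ be the least prime
  with $p\geq c_1d^3$. Then $mp\leq(\log K)^{O(1)}$ and
  $m=O(\log K/\log\log K)$, so $(mp)^m\leq K^{O(1)}$.

  Let $g_i\in\F_p^m$ have first coordinate $1$, followed by the $m-1$ digits
  of $v_i-1$ in base $h$. For each $z,g\in\F_p^m$, the list $\T_i$ has a query
  of length $t=2p$. It consists of the points $z+Xg$ for $X\in\F_p$, followed
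  by the points $z+Xg_i$ for $X\in\F_p$. A view consists of a bit $r_0$ and
  the value tables of two univariate polynomials of degree at most $d$, such
  that $r_0$ is the coefficient of $X^d$ in the second polynomial. By
  interpolation, $\widehat Q$ has a circuit of size $p^{O(1)}$.

  If $A$ is a polynomial of total degree at most $d$, and $A_d$ is its
  homogeneous part of degree $d$, then the coefficient of $X^d$ in $A(z+Xg)$
  is $A_d(g)$. It does not depend on $z$.

  For (T1), interpolate on the grid $\{0,\dots,h-1\}^{m-1}$ to find a
  polynomial of total degree at most $d$ that has the value $y_i$ at the
  digits of $v_i-1$, for all $i$. Make it homogeneous of degree $d$ with the
  help of the first coordinate. The result $A$ satisfies $A_d(g_i)=y_i$, as
  required.

  For (T2), let the number of mismatches be $\delta p|\T|$. If
  $\delta>\delta_0$, then any $y\in\Eq(v)$ works with $C=2/\delta_0$.
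  Otherwise, the first halves of the views and Lemma~\ref{lem:ldt} show that
  $A$ is $2\delta$-close to a polynomial $\tilde A$ of total degree at most
  $d$. Put $y_i=\tilde A_d(g_i)$ if this value is $0$ or $1$, and $y_i=0$
  otherwise. Then $y\in\Eq(v)$.

  The points in the second halves of the queries are uniformly distributed.
  The views thus differ from $\tilde A$ on at most a fraction $3\delta$ of
  these points. If $r(\tau)_0\neq y_{i(\tau)}$, then the second polynomial of
  the view and the restriction of $\tilde A$ have different coefficients of
  $X^d$. So they differ in at least $p-d\geq p/2$ points. This happens for at
  most a fraction $6\delta$ of the queries, which gives (T2) with $C=12$.
\end{proof}

We can now prove the main lemma of this section.

\begin{proof}[Proof of Lemma~\ref{lem:tester}]
  The fixed set $\widehat Q$ of Lemma~\ref{lem:linear} has a tester of
  multiplicity $1$: add one variable with domain $\widehat Q$ and compare it
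  with each port. By Lemma~\ref{lem:composition}, patterns are testable in time
  $2^{K^{O(1)}}$. By Lemma~\ref{lem:circuits}, circuits are testable in time
  $2^{s^{O(1)}}$.

  Apply this to the circuit of size $s=(\log K)^{O(1)}$ from
  Lemma~\ref{lem:polynomial}. By Lemma~\ref{lem:composition}, patterns are
  testable in time $2^{(\log K)^{O(1)}}$, and by Lemma~\ref{lem:circuits},
  circuits are testable in time $2^{(\log s)^{O(1)}}$.

  Repeat the last step once more. The inner tester now takes time
  $2^{(\log\log K)^{O(1)}}\leq K^{O(1)}$. Hence patterns, and therefore
  circuits, are testable in polynomial time. We applied
  Lemmas~\ref{lem:circuits} and~\ref{lem:composition} three times each, so the
  final $c$ is an absolute constant.
\end{proof}

\section{Approximation}\label{sec:approx}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
  We reduce from satisfiability. Let $\Phi$ be a formula with $h$ variables.
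  Consider the circuit with $2h$ inputs that accepts exactly the words
  $(0^h,y)$ with $y$ arbitrary and the words $(1^h,y)$ with $y$ satisfying
  $\Phi$. Take the $c$-tester of Lemma~\ref{lem:tester} for it, with
  multiplicity $M$ and $k$ constraints. It has at most $2chM$ variables, so
  $k\leq2c^2hM$. Restrict the first $hM$ ports to the value $1$. If $\Phi$ is
  satisfiable, some assignment has cost $0$. Otherwise these $hM$ ports
  disagree with every accepted word, and every assignment has cost at least
  $hM/c\geq k/(2c^3)$.

  We pass to the conflict graph $G$ of Feige et al.~\cite{FGLSS96}. It has a
  vertex for each constraint and each pair of values satisfying it. Two
  vertices are adjacent if they give different values to a common variable.
  Then $\alpha(G)$ is the largest number of constraints that can be satisfied
  simultaneously, and $G$ has $n\leq c^2k$ vertices. Thus $\alpha(G)=k$ if
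  $\Phi$ is satisfiable, and $\alpha(G)\leq k-n/(2c^5)$ otherwise.

  It remains to order $G$. Name the values of each variable by elements of
  $[c]$. The \emph{type} of a vertex consists of the class of its constraint
  and its pair of values. There are at most $c^3$ types. Order the vertices by
  type, and within a type by the first variable of the constraint. Fix two
  types, whose classes have the maps $\psi$ and $\psi'$. The constraints on
  $(v,\psi(v))$ and $(v',\psi'(v'))$ share a variable exactly when
  \[
    v'=v,\qquad v'=\psi(v),\qquad v'=\psi'^{-1}(v),
    \qquad\text{or}\qquad v'=\psi'^{-1}(\psi(v)).
  \]
  Each of these four maps is increasing. Hence $G$ is $4c^6$-monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
  Take an instance $(G,k)$ from Theorem~\ref{thm:monotone} and apply
  Lemma~\ref{lem:transfer}. We may assume $0\leq k\leq n$. Put
  $k'=k+(4D-2)n+|E|\leq5Dn$. In the first case of
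  Theorem~\ref{thm:monotone}, at least $k'$ of the rays intersect pairwise.
  In the second case, every pairwise intersecting subfamily has at most
  $k'-\delta n\leq\bigl(1-\delta/(5D)\bigr)k'$ members. The theorem follows
  for any positive $\gamma<\delta/(5D)$.
\end{proof}

\end{document}
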